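\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\title{On the structure of extremal permutation limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A limit of permutations is finitely forcible if finitely many pattern densities
determine it. Such limits are the unique solutions of extremal problems on
permutations, and the known examples have simple descriptions. Using sums of
squares in the flag algebra of permutations, we show that in general they can be
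arbitrarily complicated: every permuton occupies a corner of mass at least
$1-\eps$ in a finitely forcible one. More generally, every nonempty closed
family of permutons is the family of corners of the solutions of a single
extremal problem. We also prove that the validity of linear inequalities between
pattern densities is undecidable, so some true inequalities have no sum of
squares proof.
\end{abstract}

\section{Introduction}

Many extremal problems on permutations ask for the asymptotic minimum of a
linear combination of pattern densities. Packing a given pattern \cite{PS} and
minimizing the number of monotone subsequences \cite{BHL} are two well studied
examples. Such problems are conveniently stated for \emph{permutons}, the Borel
probability measures on $[0,1]^2$ with uniform marginals, which are the limits
of large permutations \cite{HKM}. The \emph{density} $d(\pi,\mu)$ of $\pi\in S_k$
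in a permuton $\mu$ is the probability that $k$ independent points sampled from
$\mu$ form the pattern $\pi$. The task is then to minimize a function
\begin{equation}\label{eq:phi}
  \phi(\mu)=\sum_{\pi\in S_k}\phi_\pi\, d(\pi,\mu),\qquad \phi_\pi\in\mathbb R.
\end{equation}

The most versatile tool for this task is the flag algebra method of Razborov
\cite{Raz}. For instance, in their work on the quartet distance between
phylogenetic trees, Alon, Naves and Sudakov \cite{ANS} encoded a pair of
caterpillars by a permutation and proved that the densities of
\[
  1234,\ 1243,\ 2134,\ 2143,\ 3412,\ 3421,\ 4312,\ 4321
\]
add up to at least $\frac13$. They did so by writing the difference as a sum of
averaged squares of pattern counts with two labeled entries. An identity of this
kind also constrains the minimizers, since each square must vanish on them. In
this example the uniform measure is the only minimizer \cite{CKN}.

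A permuton $\mu$ is \emph{finitely forcible} if, for some $k$, no other permuton
has the same densities of patterns of size $k$. Equivalently, $\mu$ is the unique
minimizer of some function \eqref{eq:phi}. Kr\'al' and Pikhurko \cite{KP} showed
that patterns of size four force the uniform measure. Glebov, Grzesik,
Klimo\v{s}ov\'a and Kr\'al' \cite{GGKK} began the systematic study of the
notion. They proved that every finite combination of monotone and uniform pieces
is finitely forcible, as are certain self-similar permutons with infinitely many
such pieces. See \cite{BFW} for a recent survey. These results leave the
following basic problem.

\begin{question}\label{q:main}
  Must a finitely forcible permuton have a simple structure?
\end{question}

For graph limits, Lov\'asz and Szegedy \cite{LS} conjectured a positive answer.
Cooper, Kr\'al' and Martins \cite{CKM} refuted this in a strong form by embedding
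every graphon in a finitely forcible one, and Kr\'al', L.\,M.~Lov\'asz, Noel and
Sosnovec \cite{KLNS} showed that the embedded graphon can span almost all
vertices. Their constructions prescribe the edges between each pair of parts
separately. Permutations offer no such freedom, because two coordinates
determine the relation of a point to all the others. To our knowledge,
Question~\ref{q:main} has remained open.

Our main result answers it. It also describes the problems with many minimizers.
Given $b,\theta\in(0,1)$, we call a permuton $\nu$ the \emph{$(b,\theta)$-corner}
of $\mu$ if the restriction of $\mu$ to $[0,b]^2$ is a rescaled copy of $\nu$ of
total mass $\theta$.

\begin{theorem}\label{thm:main}
  For every $\eps>0$ there are an integer $k$ and numbers $1-\eps<\theta<b<1$
  with the following property. For every nonempty closed set $\mc C$ of permutons
  there is a function $\phi$ of the form \eqref{eq:phi} such that taking the
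  $(b,\theta)$-corner is a bijection from the set of minimizers of $\phi$ onto
  $\mc C$.

  In particular, every permuton is the $(b,\theta)$-corner of a permuton that is
  forced by its densities of patterns of size $k$.
\end{theorem}

The minimizers of $\phi$ form a compact set, so the assumption on $\mc C$ is
necessary. The function $\phi$ that we construct has minimum $0$, and it is a sum
of averaged squares like the one in \cite{ANS}. There the squares are found for a
given problem. Here we choose them first, so that their vanishing carries out a
computation.

The same construction shows where the method stops. Razborov \cite{Raz} asked,
for general combinatorial theories, whether every true linear inequality between
densities has a Cauchy--Schwarz proof, and whether the true inequalities can be
recognized by an algorithm. Hatami and Norine \cite{HN} gave negative answers for
graphs, and Chen, Lin, Ma and Wei \cite{CLMW} proved undecidability for
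tournaments. We settle the case of permutations.

\begin{theorem}\label{thm:undecidable}
  No algorithm decides, given $k$ and integers $(\phi_\pi)_{\pi\in S_k}$, whether
  $\phi(\mu)\ge0$ for all permutons $\mu$. Moreover, some $\phi$ with integer
  coefficients is nonnegative on all permutons but is not a sum of averaged
  squares.
\end{theorem}

Several ideas come from the earlier work. Storing an infinite amount of data in
the digits of a real number is taken from \cite{CKM}. Recognizing the parts of a
limit by an artificially balanced statistic is modeled on the use of degrees in
\cite{CKM,KLNS}. The self-similar permuton that serves as our clock was shown to
be finitely forcible in \cite{GGKK}. The reduction from Hilbert's tenth problem
through a theorem of Bollob\'as is due to Hatami and Norine \cite{HN}. The new
ingredients are a frame that lets pattern densities recognize prescribed
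rectangles with arbitrary contents, and a way to run polynomial recurrences
inside a permuton.

Section~\ref{sec:prelim} collects the results that we quote. In
Section~\ref{sec:flags} we set up the calculus and build the frame.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and
Theorem~\ref{thm:undecidable} in Section~\ref{sec:ineq}. We end with a remark on
sharpness and some open problems.

\section{Preliminaries}
\label{sec:prelim}

We write $x_p,y_p$ for the coordinates of a point $p$. Two points $p,q$ form an
\emph{increasing} pair if $(x_p-x_q)(y_p-y_q)>0$, and a \emph{decreasing} pair if
this product is negative. For a measure $\mu$ on $[0,1]^2$ let
$F_\mu(x,y)=\mu([0,x]\times[0,y])$. If $\mu$ is a permuton, then $F_\mu$ is
$1$-Lipschitz in each variable. We use the metric
$\dist(\mu,\nu)=\max|F_\mu-F_\nu|$.

\begin{proposition}[Hoppen, Kohayakawa, Moreira, R\'ath and Sampaio \cite{HKM}]
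  \label{prop:limits}
  The permutons form a compact metric space, and convergence in this space is
  equivalent to the convergence of all pattern densities. The density vectors of
  permutons are exactly the limits of density vectors of permutations whose sizes
  tend to infinity.
\end{proposition}

Bollob\'as \cite{Bol} proved that the triangle density of a large graph is
asymptotically at least the piecewise linear function of its edge density that
interpolates the points $\bigl(1-\frac1n,(1-\frac1n)(1-\frac2n)\bigr)$, $n\ge1$.
Applied to the graph of decreasing pairs in a large random sample, his theorem
reads as follows.

\begin{proposition}[Bollob\'as]\label{prop:bollobas}
  Let $\rho$ be a probability measure on $[0,1]^2$ with atomless marginals. Let
  $u$ be the probability that two independent points form an increasing pair, and
  let $v$ be the probability that three independent points are pairwise
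  decreasing. If $\frac1{n+1}\le u\le\frac1n$ for a positive integer $n$, then
  \[
    v-(1-u)(1-2u)\ \ge\ 2\Bigl(u-\frac1{n+1}\Bigr)\Bigl(\frac1n-u\Bigr).
  \]
  If $u=0$, then $v=1$.
\end{proposition}

Finally, we need the solution of Hilbert's tenth problem.

\begin{proposition}[Matiyasevich \cite{Mat}]\label{prop:h10}
  No algorithm decides whether a given multivariate polynomial with integer
  coefficients has a zero in positive integers.
\end{proposition}

\section{Flag algebra calculus}
\label{sec:flags}

It is easier to design squares when the points carry colors. We first describe
a colored model and its calculus, and then translate the model into ordinary
permutons.

\subsection{The model}

An \emph{$s$-array} is a family $\kappa=(\kappa_{ij})_{i,j\in[s]}$ of finite Borel
measures on $[0,1]^2$ with atomless marginals. We picture $\kappa_{ij}$ as the
content of the \emph{cell} in column $i$ and row $j$ of a grid. Each cell has its
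own coordinates in $[0,1]^2$. We may compare the $x$-coordinates of two points in
the same column, and the $y$-coordinates of two points in the same row. A
permuton is a special $1$-array.

\subsection{Expressions and laws}

A \emph{flag} consists of finitely many point variables, each assigned to a cell,
and an integrand. Some of the points are designated as \emph{roots}. The integrand
is the product of a monomial in the coordinates of the points, of indicators
$\one[x_p<x_q]$ with $p,q$ in the same column, and of indicators $\one[y_p<y_q]$
with $p,q$ in the same row. To evaluate the flag on an array, we integrate each
point that is not a root against the measure of its cell. The result is a bounded
function of the roots. The \emph{size} of the flag is the number of points plus
the degree of the monomial.

An \emph{expression} is a real linear combination of flags with the same roots,
and its size is the largest size of these flags. A product of expressions is an
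expression, as one sees by taking disjoint copies of the points that are not
roots. Integrating out a root also gives an expression. As in \cite{Raz}, we
write $[[f]]$ for the result of integrating out all the roots of $f$.

\begin{proposition}\label{prop:linear}
  On permutons, every expression of size at most $k$ without roots has a unique
  representation in the form \eqref{eq:phi}. If its coefficients are rational,
  then the numbers $\phi_\pi$ are rational and can be computed.
\end{proposition}

\begin{proof}
Replace each factor $x_p$ of a monomial by $\int\one[x_q<x_p]\,d\mu(q)$ with a new
point $q$, and treat the factors $y_p$ likewise. Add unused points until there are
$k$. The flag is now the probability of an event determined by the two orders of
$k$ independent points. Given their pattern, all $k!$ labelings of the points are
equally likely, and this gives the representation.

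For uniqueness, replace the entries of $\pi\in S_k$ by increasing segments of
masses $t_1,\dots,t_k$ with sum $1$. On these permutons, \eqref{eq:phi} is a
homogeneous polynomial of degree $k$ in which $t_1\cdots t_k$ has coefficient
$k!\,\phi_\pi$.
\end{proof}

We say that an array obeys the \emph{law} $f=0$ if the expression $f$ vanishes for
almost every choice of its roots, with respect to the product of the measures of
their cells. A law without roots is simply an equation. The laws
$f_1=0,\dots,f_r=0$ hold simultaneously if and only if the nonnegative quantity
\begin{equation}\label{eq:sos}
  [[f_1^2]]+\dots+[[f_r^2]]
\end{equation}
is zero. We call \eqref{eq:sos} a \emph{sum of averaged squares}. Note that each
pattern density is of this form, since an indicator equals its square.

Laws can prescribe marginals. Let $\rho$ be the measure of a cell, and let
$G(x)=\rho([0,x]\times[0,1])$. For a root $p$ in this cell, $G(x_p)$ is an
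expression. Since $G$ is continuous, the map $p\mapsto G(x_p)$ sends $\rho$ to
Lebesgue measure on $[0,G(1)]$. Hence, for $0<T\le1$, the laws $G(1)=T$ and
$G(x_p)=x_p$ say that the first marginal is Lebesgue measure on $[0,T]$.
Similarly, $G(1)=1$ and $G(x_p)=x_p^2$ say that it is $2x\,dx$.

\subsection{From arrays to permutons}
\label{sec:frame}

Fix $s\ge1$ and a rational $\delta\in(0,\frac19)$. Put
\[
  a=1-6\delta,\qquad b=1-7\delta,\qquad \theta=(1-2\delta)b>1-9\delta .
\]
Divide $[0,1]$ into consecutive intervals $I_1,G_1,I_2,G_2,\dots,I_s,G_s,J$ of
positive rational lengths, with $I_1=[0,b]$ and $J=[a,1]$. We call the $G_i$
\emph{gaps}. Let $\theta_{11}=\theta$, and let
$\theta_{ij}=\frac{\delta}{3s}\min_l|I_l|$ for all other cells. Given an
$s$-array $\kappa$, move each $\theta_{ij}\kappa_{ij}$ to $I_i\times I_j$ by
increasing affine maps of the two coordinates, and let $\rho$ be the sum of the
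resulting measures. We shall complete $\rho$ to a permuton by adding mass outside
$[0,a]^2$, as in Figure~\ref{fig:frame}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
  \fill[black!10] (0,5) rectangle (6,6);
  \fill[black!10] (5,0) rectangle (6,5);
  \fill[black!30] (0,0) rectangle (3.2,3.2);
  \fill[black!30] (3.8,0) rectangle (4.4,3.2);
  \fill[black!30] (0,3.8) rectangle (3.2,4.4);
  \fill[black!30] (3.8,3.8) rectangle (4.4,4.4);
  \draw (0,0) rectangle (6,6);
  \draw (0,5)--(6,5) (5,0)--(5,6);
  \node at (1.6,1.6) {$\kappa_{11}$};
  \node at (1.6,4.1) {$\kappa_{12}$};
  \node[below] at (1.6,0) {\small $I_1$};
  \node[below] at (3.5,0) {\small $G_1$};
  \node[below] at (4.1,0) {\small $I_2$};
  \node[below] at (4.7,0) {\small $G_2$};
  \node[below] at (5.5,0) {\small $J$};
\end{tikzpicture}
\caption{A $2$-array (dark) and its frame (light).}
\label{fig:frame}
\end{figure}

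Let $\lambda_+$ and $\lambda_-$ be the probability measures on $J$ with densities
proportional to $y-a$ and $1-y$. They span the signed measures on $J$ with affine
density, and $3\delta(\lambda_++\lambda_-)$ is Lebesgue measure on $J$. Fix a
polynomial $w$ with rational coefficients such that
\[
  |w|\le\frac\delta2\ \text{ on }[0,a],\qquad \int w\,d\lambda_\pm=\pm1 .
\]
To find one, take a continuous function that vanishes on $[0,a]$ and has these
integrals, approximate it uniformly by a rational polynomial, and correct the two
integrals by adding a small affine function.

Define $h$ on $[0,a]$ by $h=0$ on each $I_i$ and $h(x)=(x-u)(v-x)$ on each gap
$[u,v]$. Then $0\le h\le\delta/2$, and $H:=\int_0^ah\le\delta$. For a sign
$\sigma=\pm1$ write $w_\sigma=(1+\sigma w)/2$ and $h_\sigma=(1+\sigma h)/2$. For
signs $\sigma,\tau$ and Borel sets $A\subseteq[0,a]$, let
\begin{align*}
  \alpha_\tau(A)&=\int_Ah_\tau-\int_{A\times[0,a]}w_\tau(y)\,d\rho,\qquad
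  \alpha'_\sigma(A)=\int_Ah_\sigma-\int_{[0,a]\times A}w_\sigma(x)\,d\rho,\\
  c_{\sigma\tau}&=\frac{6\delta-a-(\sigma+\tau)H}{4}
     +\int w_\sigma(x)w_\tau(y)\,d\rho .
\end{align*}
We associate with $\kappa$ the signed measure
\[
  \mu(\kappa)=\rho+\sum_\tau\alpha_\tau\otimes\lambda_\tau
   +\sum_\sigma\lambda_\sigma\otimes\alpha'_\sigma
   +\sum_{\sigma,\tau}c_{\sigma\tau}\,\lambda_\sigma\otimes\lambda_\tau .
\]
A permuton is \emph{framed} if it equals $\mu(\kappa)$ for some array $\kappa$,
which is then unique. An array is \emph{admissible} if $\kappa_{11}$ is a permuton
and the marginals of all the $\kappa_{ij}$ have densities at most $3$.

\begin{proposition}\label{prop:frame}
The construction has the following properties.
\begin{enumerate}[(i)]
\item If $\kappa$ is admissible, then $\mu(\kappa)$ is a permuton with
  $(b,\theta)$-corner $\kappa_{11}$.
\item There is a finite set of laws that a permuton obeys if and only if it is
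  framed.
\item For each cell $(i,j)$ there is an expression $\chi_{ij}$ for permutons, with
  one root and rational coefficients, which on every framed permuton equals the
  indicator of $I_i\times I_j$ almost everywhere.
\item For each expression $f$ for $s$-arrays without roots, there is an expression
  $\tilde f$ for permutons such that $\tilde f(\mu(\kappa))=f(\kappa)$ whenever
  $\mu(\kappa)$ is a permuton. Its size is bounded in terms of $s$, $\delta$ and
  the size of $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with two computations that are valid for every array. Since
$w_++w_-=h_++h_-=1$, the first marginal of $\mu(\kappa)$ is Lebesgue measure on
$[0,a]$. On $J$ it is the combination of $\lambda_+$ and $\lambda_-$ in which
$\lambda_\sigma$ has coefficient
\[
  \alpha'_\sigma([0,a])+\sum_\tau c_{\sigma\tau}
  =\frac{a+\sigma H}2+\frac{6\delta-a-\sigma H}2=3\delta .
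\]
So the first marginal is uniform, and by symmetry so is the second.

Next, for a signed measure $\mu$ put
\[
  M_\mu(t)=\int_{[0,t]\times[0,1]}w(y)\,d\mu,\qquad
  N_\mu(t)=\int_{[0,1]\times[0,t]}w(x)\,d\mu .
\]
Since $w_+-w_-=w$ and $h_+-h_-=h$, the first marginal of $w(y)\,d\mu(\kappa)$ is
$h(x)\,dx$ on $[0,a]$. On $J$, the coefficient of $\lambda_\sigma$ in this marginal
is
\[
  \int w\,d\alpha'_\sigma+\sum_\tau\tau c_{\sigma\tau}
  =\int_0^a wh_\sigma-\frac H2,
\]
because the two integrals of $w_\sigma(x)w(y)$ against $\rho$ cancel. Therefore
$M_{\mu(\kappa)}$ is a continuous function $M$ that does not depend on $\kappa$. By
symmetry, $N_{\mu(\kappa)}=M$ as well.

On each of our $2s+1$ intervals $K$, the function $M$ agrees with a rational
polynomial $g_K$. These polynomials are pairwise distinct. Indeed, the $g_{I_i}$
are distinct constants smaller than $M(a)$, the $g_{G_i}$ are cubics with different
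critical points, and $g_J$ has degree at most two and takes the value $M(a)$.

\medskip
(i) It remains to check that $\mu(\kappa)$ is nonnegative. Both marginals of $\rho$
have density at most $(1-2\delta)+\delta$. Hence $\alpha_\tau$ and
$\alpha'_\sigma$ have densities at least
\[
  \tfrac12\bigl(1-\tfrac\delta2\bigr)-\tfrac12(1-\delta)\bigl(1+\tfrac\delta2\bigr)
  =\tfrac{\delta^2}4 .
\]
The mass of $\rho$ is at least $\theta\ge a-3\delta$, so
$4c_{\sigma\tau}\ge 4\delta-a+(1-\delta)(a-3\delta)\ge0$.

\medskip
(ii) Let $\mu$ be any permuton. The first coordinate $x$ of a root is uniformly
distributed, and $M_\mu(x)$ is an expression. So is
\[
  \psi_K(x)=\prod_{K'\ne K}\bigl(M_\mu(x)-g_{K'}(x)\bigr)^2 .
\]
The polynomial $q_K=\prod_{K'\ne K}(g_K-g_{K'})^2$ is positive outside a finite
set. We impose the law $\prod_K(M_\mu(x)-g_K(x))=0$. It implies that
$\psi_K=q_K\one_{E_K}$ almost everywhere, where $E_K=\{x:M_\mu(x)=g_K(x)\}$. For
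each $K=[u,v]$ we also impose the law
\[
  \int_0^1\psi_K(x)(x-u)(v-x)\,dx=\int_u^v q_K(x)(x-u)(v-x)\,dx .
\]
The factor $(x-u)(v-x)$ is positive in the interior of $K$ and negative outside
$K$. Thus this law holds only if $E_K=K$ up to a null set. By continuity, the laws
so far imply $M_\mu=M$, and conversely $M_\mu=M$ implies them. Their analogues for
the second coordinate, with expressions $\psi'_K(y)$, say that $N_\mu=M$. Given
these laws, $\psi_K$ and $\psi'_K$ vanish outside $K$ and are positive almost
everywhere on $K$.

Next we impose $\psi_K(x)\psi'_{K'}(y)=0$, for a single root $(x,y)$, whenever
$K,K'\ne J$ and at least one of them is a gap. These laws say that the restriction
of $\mu$ to $[0,a]^2$ is concentrated on the rectangles $I_i\times I_j$. Finally,
with five roots $p,p_1,\dots,p_4$, we impose
\[
  \det\Bigl(1,\ y_{p_l},\ y_{p_l}^2,\ F_\mu(x_p,y_{p_l})\Bigr)_{l=1}^4
  \cdot\prod_{l=1}^4\psi'_J(y_{p_l})=0,
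\]
and the same law with the two coordinates exchanged. The five coordinates that
occur are independent and uniform, and $F_\mu$ is continuous. So the displayed law
says that, for every $x$, the function $F_\mu(x,\cdot)$ is a polynomial of degree
at most two on $J$.

Every framed permuton obeys all these laws. Conversely, suppose that $\mu$ obeys
them. Its restriction to $[0,a]^2$ comes from an array $\kappa$, so the signed
measure $D=\mu-\mu(\kappa)$ vanishes on $[0,a]^2$. For $x\in[0,1]$ let
$D_x(A)=D([0,x]\times A)$. The functions $1$ and $w$ have integral zero against
$D_x$, and the restriction of $D_x$ to $J$ is a combination of $\lambda_+$ and
$\lambda_-$. Consequently, if $D_x$ vanishes on $[0,a]$, then $D_x=0$. This applies
to all $x\le a$, so $D$ vanishes on $[0,a]\times[0,1]$. By symmetry it vanishes on
$[0,1]\times[0,a]$. The same argument now applies to all $x$, and $D=0$.

\medskip
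(iii) Let $Z_0=1$, and for $i\in[s]$ let
$Z_i(x)=\int_0^x\psi_{G_i}\big/\int_{G_i}q_{G_i}$. This is an expression, as the
denominator is a rational constant. On a framed permuton, $Z_i$ equals $0$ to the
left of $G_i$ and $1$ to the right of it. Hence $Z_{i-1}-Z_i$ equals $1$ on $I_i$,
and vanishes on $J$ and on every other $I_l$. Define $Z'_j$ in the same way from
$\psi'_{G_j}$, and put
\[
  \chi_{ij}(x,y)=\bigl(Z_{i-1}(x)-Z_i(x)\bigr)\bigl(Z'_{j-1}(y)-Z'_j(y)\bigr).
\]
Almost every point of a framed permuton lies in some $I_l\times I_{l'}$ or has a
coordinate in $J$, so $\chi_{ij}$ is as required.

\medskip
(iv) For each point $p$ of a flag that is assigned to the cell $(i,j)$, multiply
the integrand by $\chi_{ij}(p)/\theta_{ij}$, and write the coordinates of $p$ within
the cell as affine functions of its coordinates in the unit square. The comparisons
within a row or a column are unchanged.
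\end{proof}

\section{Main result}
\label{sec:main}

By Proposition~\ref{prop:frame}, we may work with arrays. We place a permuton $\nu$
in the cell $(1,1)$ and use the other cells to store sequences of real numbers.
Laws will force these sequences to perform infinitely many checks, all of which
succeed exactly when $\nu\in\mc C$.

For $m\ge1$ let $\ell_m=4^{-m}$ and $U_m=(\ell_m,4\ell_m)$. For $T\in\{1,\frac12\}$,
the \emph{clock} $C_T$ is the image of Lebesgue measure on $[0,T]$ under the map
\[
  u\mapsto(u,\ 5T\ell_m-u),\qquad u\in TU_m .
\]
It consists of decreasing segments, indexed by $m$, which shrink towards the
origin. For a sequence $c=(c_m)_{m\ge1}$ in $[0,1]$, the \emph{register} $R(c)$ is
the image of the measure $2u\,du$ on $[0,1]$ under the map
\[
  u\mapsto\bigl(u,\ u-\ell_m+(1-3\ell_m)c_m\bigr),\qquad u\in U_m .
\]
See Figure~\ref{fig:clock}. The second marginal of a register has density at most
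$\sum_m8\ell_m<3$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3]
  \draw (0,0) rectangle (1,1);
  \draw[very thick] (0.25,1)--(1,0.25) (0.0625,0.25)--(0.25,0.0625)
     (0.0156,0.0625)--(0.0625,0.0156);
  \begin{scope}[xshift=1.4cm]
    \draw (0,0) rectangle (1,1);
    \draw[very thick] (0.125,0.5)--(0.5,0.125) (0.0313,0.125)--(0.125,0.0313)
       (0.0078,0.0313)--(0.0313,0.0078);
  \end{scope}
  \begin{scope}[xshift=2.8cm]
    \draw (0,0) rectangle (1,1);
    \draw[very thick] (0.25,0.125)--(1,0.875) (0.0625,0.731)--(0.25,0.919)
       (0.0156,0.286)--(0.0625,0.333);
  \end{scope}
\end{tikzpicture}
\caption{The clocks $C_1$ and $C_{1/2}$, and a register.}
\label{fig:clock}
\end{figure}

A \emph{machine} is an $8$-array of the following form, where $\nu$ is a permuton
and $\xi,\eta,t,z,z',P,S$ are sequences in $[0,1]$.
\begin{itemize}
\item The cell $(1,1)$ contains $\nu$.
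\item The cells $(2,2)$ and $(2,3)$ contain $C_1$ and $C_{1/2}$.
\item The cell $(1,2)$ contains $R(\xi)$ with its two coordinates exchanged, and
  the cell $(2,1)$ contains $R(\eta)$.
\item The cells $(2,4),\dots,(2,8)$ contain $R(t),R(z),R(z'),R(P),R(S)$.
\item All other cells contain the zero measure.
\end{itemize}
Every machine is admissible.

\begin{proposition}\label{prop:machine}
  There is a finite set of laws that an $8$-array obeys if and only if it is a
  machine.
\end{proposition}

\begin{proof}
We have seen how to prescribe total masses and marginals. This takes care of the
empty cells, of both marginals of $\nu$ and of the clocks, and of the marginal
$2u\,du$ of each register.

Let $\rho$ be the measure in a cell that should contain $C_T$. For roots $p,q$ in
this cell we impose
\[
  x_p+y_p=5F_\rho(x_p,y_p),\qquad
  \one[x_p<x_q]\,\one[y_q<y_p]\,(x_p+y_p-x_q-y_q)=0 .
\]
The clock obeys both laws. Conversely, assume that they hold. Consider a typical
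point $p$, and write $x_p+y_p=5\ell$, so that $F_\rho(x_p,y_p)=\ell>0$. Up to a null
set, the points forming a decreasing pair with $p$ are exactly those on the line
$x+y=5\ell$. Their mass is $(x_p-\ell)+(y_p-\ell)=3\ell$. Hence
\[
  \rho(x+y<5\ell)=\ell,\qquad \rho(x+y\le5\ell)=4\ell .
\]
So the distribution of $x+y$ is purely atomic. The intervals $(\ell,4\ell)$
corresponding to its atoms are disjoint, and they fill $[0,T]$ up to a null set.
Only finitely many of them meet $[u,T]$ for any $u>0$, so they are the intervals
$TU_m$. Finally, $x_p,y_p\ge\ell$ gives $\ell\le x_p\le4\ell$. Since the first
marginal is Lebesgue measure on $[0,T]$, we get $\rho=C_T$.

Now let $p$ be a root in the cell $(2,2)$, and let $q$ be a root in column $2$. Let
$e(p,q)$ be the measure of the set of pairs $(r,r')$ in the cell $(2,2)$ such that
$x_r<x_q<x_{r'}$ and each of $r,r'$ forms a decreasing pair with $p$. This is an
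expression. If $p$ lies on the $m$th segment of $C_1$, then $e(p,q)=e_m(x_q)$, where
\[
  e_m(u)=(u-\ell_m)(4\ell_m-u)\,\one[u\in U_m].
\]
For roots $q,q'$ in a cell of column $2$ that should contain a register, we impose
\[
  e(p,q)\,e(p,q')\,\bigl((y_q-x_q)-(y_{q'}-x_{q'})\bigr)=0 .
\]
This says that $y-x$ is almost everywhere constant over each $U_m$. As $0\le y\le1$,
the constant lies in $[-\ell_m,1-4\ell_m]$. So it equals $-\ell_m+(1-3\ell_m)c_m$
for a unique $c_m\in[0,1]$, and the cell contains $R(c)$. The cell $(1,2)$ is in the
same row as $C_1$. For its points we define $e(p,q)$, and impose the last law, with
the two coordinates exchanged.
\end{proof}

The registers in the cells $(1,2)$ and $(2,1)$ allow a machine to measure $\nu$. Put
$W_m=\int 2u\,e_m(u)\,du=\frac{45}2\ell_m^4$ and
\[
  f_m=\frac1{W_m^2}\iint e_m(y_q)\,e_m(x_{q'})\,F_\nu(x_q,y_{q'})\,
      d\kappa_{12}(q)\,d\kappa_{21}(q').
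\]
This number depends only on $m$, $\nu$, $\xi_m$ and $\eta_m$. It is an average of
values $F_\nu(x,y)$ with $|x-\xi_m|\le3\ell_m$ and $|y-\eta_m|\le3\ell_m$. Therefore
\begin{equation}\label{eq:probe}
  0\le f_m\le1,\qquad |f_m-F_\nu(\xi_m,\eta_m)|\le6\ell_m .
\end{equation}
We call $X_m=(\xi_m,\eta_m,t_m,z_m,z'_m,P_m,S_m,f_m)$ the \emph{$m$th state} of the
machine.

\begin{proposition}\label{prop:recurrence}
  Let $Q$ and $Q_0$ be real polynomials. For machines, each of the conditions
  \[
    Q(X_m,X_{m+1})=0\ \text{ for all }m\ge1,\qquad\qquad Q_0(X_1)=0
  \]
  is equivalent to a law whose size is bounded in terms of the degree of the
  polynomial.
\end{proposition}

\begin{proof}
Let $p$ be a root on the $m$th segment of $C_1$, so that $\ell_m=(x_p+y_p)/5$. For a
register $R(c)$ in column $2$, integrating $e(p,q)(y_q-x_q+\ell_m)$ over its points
$q$ gives $W_m(1-3\ell_m)c_m$. The cell $(1,2)$ is read in the same way, with the
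coordinates exchanged. The double integral in the definition of $f_m$ is also an
expression in $p$. Indeed, $q$ lies in the column of $\nu$ and $q'$ lies in its row,
so $F_\nu(x_q,y_{q'})$ is a flag.

Thus every coordinate of $X_m$ becomes an expression in $p$ after multiplication by
$W_m^2(1-3\ell_m)$, which is positive and is a polynomial in $x_p+y_p$. Clearing
denominators, we obtain expressions $g(p,p')$ and $g_0(p)$ that are positive
multiples of $Q(X_m,X_{m'})$ and $Q_0(X_m)$ when $p$ and $p'$ lie on the segments
$m$ and $m'$ of $C_1$.

The second clock selects the right indices. Let $n(p,p')$ be
$\one[x_{p'}<x_p]\one[y_{p'}<y_p]$ times the measure of the set of decreasing pairs
$(r,r')$ in the cell $(2,3)$ with $x_r<x_{p'}$ and $x_p<x_{r'}$. It is nonzero exactly
when $m'>m$ and both $x_p$ and $x_{p'}$ lie in one interval $\frac12U_j$. This
interval meets $U_j$ and $U_{j+1}$ and no other $U_i$. So $n(p,p')\ne0$ only if
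$m'=m+1$, and for each $m$ this happens on a set of positive measure. The first
condition is therefore equivalent to the law $n(p,p')g(p,p')=0$.

Similarly, the expression $x_p-\kappa_{23}([0,x_p]\times[0,1])$ equals
$\max(x_p-\frac12,0)$. It is nonzero only on the first segment of $C_1$, and there on
a set of positive measure. Multiplying it by $g_0(p)$ gives the second law.
\end{proof}

We now specify the recurrence. Let $L(x)=4x(1-x)$, so that
$L(\sin^2\pi u)=\sin^22\pi u$. Take three numbers $u_1,u_2,u_3$ whose binary
expansions, read side by side, contain every triple of binary words of equal length.
The orbit of $(\sin^2\pi u_i)_{i=1}^3$ under the coordinatewise action of $L$ is then
dense in $[0,1]^3$, and so is each of its tails. Let
$(\xi_m,\eta_m,t_m)_{m\ge1}$ be this orbit. With this choice, $f_m$ depends only on
$m$ and $\nu$.

Given sequences $\beta,\gamma$ with values in $\{0,1\}$, define
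\begin{equation}\label{eq:product}
  P_1=1,\qquad
  P_{m+1}=\gamma_m+(1-\gamma_m)\,P_m\bigl(1-\beta_m(f_m-t_m)^2\bigr).
\end{equation}
So $P_m\in[0,1]$ is a running product, which receives a new factor when $\beta_m=1$
and is reset when $\gamma_m=1$. We say that $\nu$ is \emph{accepted} if $P_m\le t_m$
for every $m$ with $\gamma_m=1$.

\begin{proposition}\label{prop:accept}
  For every nonempty closed set $\mc C$ of permutons there are $\beta$ and $\gamma$
  for which the accepted permutons are exactly those in $\mc C$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:limits}, there is a countable dense set of permutons. List
all pairs $(\nu_0,N)$ in which $\nu_0$ belongs to this set, $N\ge10$ is an integer,
and $\dist(\nu_0,\mc C)\ge10/N$. We treat the pairs in turn, always choosing indices
larger than all those chosen before.

For each of the $N^2$ points $g\in\{\frac1N,\frac2N,\dots,1\}^2$, choose an index $m$
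such that
\[
  |t_m-F_{\nu_0}(g)|\le N^{-3},\qquad
  |f_m-F_\nu(g)|\le N^{-3}\ \text{ for every permuton }\nu,
\]
and put $\beta_m=1$. Such an index exists by \eqref{eq:probe} and the density of the
orbit. Then choose an index $m^*$ with
\[
  1-16N^{-2}<t_{m^*}<1-9N^{-4},
\]
and put $\gamma_{m^*}=1$. All entries of $\beta$ and $\gamma$ that are never set to
$1$ are $0$. By \eqref{eq:product}, $P_{m^*}$ is the product of the numbers
$1-(f_m-t_m)^2$ over the $N^2$ indices chosen for this pair.

Suppose that $\nu\in\mc C$. By the Lipschitz property, some grid point $g$ has
$|F_\nu(g)-F_{\nu_0}(g)|\ge6/N$. For the corresponding index, $|f_m-t_m|\ge4/N$.
Hence $P_{m^*}\le1-16N^{-2}<t_{m^*}$. This holds for every listed pair, so $\nu$ is
accepted.

Suppose that $\nu\notin\mc C$. Choose $N\ge10$ with $\dist(\nu,\mc C)\ge11/N$, and
choose $\nu_0$ in the dense set with $\dist(\nu,\nu_0)\le N^{-3}$. The pair
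$(\nu_0,N)$ is listed, and each of its $N^2$ indices has $|f_m-t_m|\le3N^{-3}$. Hence
$P_{m^*}\ge1-9N^{-4}>t_{m^*}$, and $\nu$ is not accepted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\beta,\gamma$ from Proposition~\ref{prop:accept}. We impose three groups of
conditions on the states of a machine.

First, we prescribe $(\xi_1,\eta_1,t_1)$ as above, and require
$\xi_{m+1}=L(\xi_m)$, $\eta_{m+1}=L(\eta_m)$ and $t_{m+1}=L(t_m)$.

Second, we prescribe
\[
  z_1=\sum_{m\ge1}2\beta_m3^{-m},\qquad z'_1=\sum_{m\ge1}2\gamma_m3^{-m},
\]
and require each of the numbers $\hat\beta_m=(3z_m-z_{m+1})/2$ and
$\hat\gamma_m=(3z'_m-z'_{m+1})/2$ to equal its own square. As $z$ is bounded, this
gives $z_1=\sum_m2\hat\beta_m3^{-m}$. A ternary expansion with digits $0$ and $2$ is
unique, so $\hat\beta=\beta$. Hence the conditions on $z$ have exactly one solution
with values in $[0,1]$, namely $z_m=\sum_{i\ge0}2\beta_{m+i}3^{-i-1}$. The same holds
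for $z'$, with $\hat\gamma=\gamma$.

Third, we require \eqref{eq:product} with $\hat\beta,\hat\gamma$ in place of
$\beta,\gamma$, together with
\[
  S_m=\hat\gamma_m(t_m-P_m).
\]
Given $\nu$, these conditions determine $P$ and $S$. The sequence $P$ always takes
values in $[0,1]$, and $S$ does so if and only if $\nu$ is accepted.

It follows that there is exactly one machine $\kappa^\nu$ satisfying the conditions
for each $\nu\in\mc C$, and none for $\nu\notin\mc C$. By
Propositions~\ref{prop:machine} and~\ref{prop:recurrence}, the set
$\{\kappa^\nu:\nu\in\mc C\}$ is the zero set, among all $8$-arrays, of a sum of
averaged squares $\Psi$. Only the two constants $z_1$ and $z'_1$ depend on $\mc C$,
so the size of $\Psi$ is bounded by an absolute constant.

Apply Proposition~\ref{prop:frame} with $s=8$ and a rational
$0<\delta<\frac19\min(\eps,1)$. Let $\Phi$ be the sum \eqref{eq:sos} for the laws in
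part (ii), let $\tilde\Psi$ be given by part (iv), and put
\[
  \phi=\Phi+\tilde\Psi^2 .
\]
By Proposition~\ref{prop:linear}, $\phi$ has the form \eqref{eq:phi} with $k$
depending only on $\eps$. It is nonnegative, and it vanishes exactly on the framed
permutons $\mu(\kappa)$ with $\Psi(\kappa)=0$. Since machines are admissible, part
(i) shows that every $\mu(\kappa^\nu)$ is a permuton with corner $\nu$. So the
minimizers of $\phi$ are precisely the permutons $\mu(\kappa^\nu)$ with
$\nu\in\mc C$.

For the last assertion take $\mc C=\{\nu\}$. A permuton with the same densities of
size $k$ as $\mu(\kappa^\nu)$ is a zero of $\phi$, and so it equals $\mu(\kappa^\nu)$.
\end{proof}

\section{On linear inequalities}
\label{sec:ineq}

To prove Theorem~\ref{thm:undecidable} we need inequalities that hold for all
permutons, framed or not. Squares provide them. For every permuton $\mu$, the
product $\chi_{ii}^2\,d\mu$ is a nonnegative measure, so
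Proposition~\ref{prop:bollobas} applies to it. On framed permutons, these measures
can be prescribed independently of each other. With this in hand we can follow the
reduction of Hatami and Norine \cite{HN}.

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Let $D$ be an integer polynomial of degree $r$ in $s$ variables. Then
\[
  Q(u_1,\dots,u_s)=\bigl(D(1/u_1,\dots,1/u_s)^2-1\bigr)\prod_{i=1}^su_i^{2r+3}
\]
is an integer polynomial divisible by each $u_i^3$. Let
$Y=\{0,1,\frac12,\frac13,\dots\}$. The polynomial $Q$ takes a negative value on $Y^s$
if and only if $D$ has a zero in positive integers. From the coefficients of $Q$ we
compute a positive integer $B$ such that $|\partial Q/\partial u_i|\le Bu_i^2$ on
$[0,1]^s$ for all $i$.

Apply Proposition~\ref{prop:frame} with this $s$ and $\delta=\frac1{10}$. The
polynomial $w$ does not depend on $s$, so the expressions $\chi_{ii}$ can be computed
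from $s$. For an arbitrary permuton $\mu$, let $m_i$ be the total mass of
$\chi_{ii}^2\,d\mu$. If $m_i>0$, let $u_i$ and $v_i$ be the two probabilities of
Proposition~\ref{prop:bollobas} for the measure $\chi_{ii}^2\,d\mu/m_i$, and put
$E_i=v_i-(1-u_i)(1-2u_i)$. The quantities $m_i$, $m_i^2u_i$ and $m_i^3v_i$ are
expressions with rational coefficients. Hence so is
\[
  \phi_D=(m_1\cdots m_s)^{4r+7}\Bigl(Q(u_1,\dots,u_s)+8B\sum_{i=1}^sE_i\Bigr),
\]
read as a polynomial in these quantities. Each of its terms contains every $m_i$ as
a factor, so $\phi_D$ vanishes if some $m_i$ does. By Proposition~\ref{prop:linear},
we can compute a positive multiple of $\phi_D$ in the form \eqref{eq:phi} with integer
coefficients. We claim that $\phi_D$ is nonnegative on all permutons if and only if
$D$ has no zero in positive integers.

Suppose that $D$ has no such zero, and let $\mu$ be a permuton with all $m_i>0$. Let
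$u_i^*$ be a point of $Y$ nearest to $u_i$, and let $\Delta_i=|u_i-u_i^*|$. If
$\frac1{n+1}\le u_i\le\frac1n$, then Proposition~\ref{prop:bollobas} gives
\[
  E_i\ge\frac{\Delta_i}{n(n+1)}\ge\frac{\Delta_iu_i^2}{2}.
\]
If $u_i=0$, then $E_i=\Delta_i=0$. Move the coordinates of $u$ to those of $u^*$, one
at a time. The $i$th coordinate never exceeds $2u_i$, so its move changes $Q$ by at
most $4Bu_i^2\Delta_i\le8BE_i$. Therefore
\[
  Q(u)+8B\sum_iE_i\ge Q(u^*)\ge0,
\]
and $\phi_D(\mu)\ge0$.

Suppose instead that $D(n_1,\dots,n_s)=0$ for some positive integers $n_i$. Let
$\kappa_{ii}$ be the permuton made of $n_i$ increasing segments of equal mass,
arranged in decreasing order, and let all other cells be empty. This array is
admissible. For the permuton $\mu(\kappa)$ we have $m_i>0$, $u_i=1/n_i$ and $E_i=0$,
so $\phi_D(\mu(\kappa))<0$. This proves the claim, and the first assertion follows
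from Proposition~\ref{prop:h10}.

For the second assertion, fix a bound on the size of the expressions in
\eqref{eq:sos}. Only finitely many flags are then involved. By
Proposition~\ref{prop:linear}, the question whether $\phi_D$ is such a sum asks for
positive semidefinite matrices whose entries satisfy finitely many explicit rational
linear equations. This is decidable by Tarski's theorem that the first-order theory
of the real numbers is decidable \cite{Tar}. Now search, in parallel, for a zero of
$D$ and for a sum of averaged squares of larger and larger size. If every nonnegative
$\phi_D$ were such a sum, exactly one of the two searches would end for each $D$. This
contradicts Proposition~\ref{prop:h10}.
\end{proof}

\section{Concluding remarks}

In Theorem~\ref{thm:main} the corner shares its rows and columns with a small amount
of other mass, since $\theta<b$. This cannot be avoided. The space of permutons
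contains simplices of every dimension, and a simplex of dimension larger than $j!$ has
no continuous injection into $\mathbb R^{j!}$. So for each $j$ there are distinct
permutons $\nu_j,\nu_j'$ with the same densities of size $j$. Let $\nu$ consist of
copies of the $\nu_j$ in the squares $[2^{-j},2^{1-j}]^2$. If $\nu$ is the
$(b,b)$-corner of $\mu$, then replacing $\nu_j$ by $\nu'_j$ changes no density of size
at most $j$ in $\mu$. Hence $\mu$ is not finitely forcible. For the same reason, $\nu$
itself is not.

We made no attempt to optimize $k$, and it would be interesting to know how it must
depend on $\eps$. It would also be interesting to find the smallest pattern size for
which every permuton appears as a corner of some positive mass.

Lov\'asz conjectured that every extremal problem on graph densities has at least one
finitely forcible solution, and Grzesik, Kr\'al' and L.\,M.~Lov\'asz \cite{GKL}
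disproved this. Theorem~\ref{thm:main} does not decide the corresponding question for
permutations, since it controls only the corners of the minimizers. Is there a
function of the form \eqref{eq:phi} none of whose minimizers is finitely forcible?

\end{document}
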